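\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pred}{\mathit{Pred}}

\title{A Myhill--Nerode Theorem for\\ Deterministic Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider context-free grammars in which the words of each non-terminal have only finitely many different effects on the (typically infinite) minimal automaton of the language.
We call these effects summaries, and prove that every grammar with finitely many summaries generates a deterministic language.
The grammar may be ambiguous, and its rules may overlap in any way.
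Up to an end marker the converse also holds, so the condition characterizes the deterministic context-free languages.
It follows that all pre-NTS languages and all Clark-congruential languages are deterministic, and that a deterministic pushdown automaton can be computed from the grammar.
This answers questions of Autebert and Boasson (1992) and of Kanazawa and Kapp\'e (2018).
Our automaton does not parse its input.
It maintains an equivalent input in which every completed subderivation has bounded length.
\end{abstract}

\section{Introduction}

Our aim is to understand when the algebraic structure of a context-free language forces it to be deterministic.
The question arises for \emph{congruential} grammars, in which the words derived from one non-terminal are interchangeable.
Three classes of such grammars have been studied, each containing the previous one.
In an NTS grammar~\cite{BS85}, the sentential forms of a non-terminal are closed under applying rules backwards.
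Pre-NTS grammars~\cite{AB92} constrain only the terminal words.
Clark-congruential grammars~\cite{Clark10,KK18} only ask that the words of a non-terminal be syntactically congruent.
The last class comes from grammatical inference, where it was shown to be learnable from queries~\cite{Clark10}.

Equivalence is decidable for all three classes.
Determinism, however, was established only for the smallest one.

\begin{center}
\begin{tabular}{c|ccc}
 & NTS & pre-NTS & Clark-congruential\\ \hline
Equivalence is decidable & \cite{Sen85} & \cite{AB92} & \cite{KK18}\\
Languages are deterministic & \cite{BS85} & open & open
\end{tabular}
\end{center}

\noindent
The question for pre-NTS grammars goes back to Autebert and Boasson~\cite{AB92}.
Kanazawa and Kapp\'e~\cite{KK18} record it as open and raise it for Clark-congruential grammars.
We are not aware of later progress.

We answer both questions positively, under a hypothesis that is weaker in three respects.
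Words are compared by the Nerode right congruence instead of the syntactic congruence.
They are compared only after prefixes at which their non-terminal can occur.
And they may fall into finitely many classes instead of one.
We call the classes \emph{summaries}, in analogy with procedure summaries~\cite{SP81}.
The weaker hypothesis gives an exact characterization: A language $L$ is deterministic if and only if $L\$$ has a grammar with finitely many summaries.

\paragraph*{Overview of the Construction}

A \emph{phrase} is a factor of the input that is derivable from a non-terminal expected at that position.
If there are finitely many summaries, a long phrase can be replaced by a short one without changing the set of accepted continuations.
It is natural to keep the input on the stack and perform these replacements on the top.
The obstacle is that a replacement may complete a new phrase that ends strictly inside the inserted word.
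Replacing that phrase may complete another one, and so on down the stack.
A pushdown automaton cannot follow such a cascade.
If it abandons the cascade, it leaves behind phrases that a later derivation may need.

We choose the replacements so that no phrase is left behind at an unbounded depth.
The stack is cut into blocks.
A continuation of a block is \emph{open} if none of its long phrases reaches back into the block.
The automaton replaces an open continuation by a shortest equivalent word \emph{among the open ones}.
The main observation is that such a word has no long phrases beyond a bounded prefix.
Indeed, if shortening a phrase destroys openness, then a prefix containing that phrase belongs to one of finitely many classes, and such a prefix can be replaced as a whole.

\paragraph*{Effectiveness and Scope}

If each non-terminal has at most one summary, which covers the three classes above, the automaton can be computed.
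The algorithm finds the block length by a search that we prove to terminate.
We do not give a bound on the size of the result.
The theorem also applies to the substitutable languages~\cite{CE07,Yosh08}, and it contains as a special case the known fact that context-free word problems of groups are deterministic~\cite{MS83,MS85}.

\section{Summaries of Non-Terminals}

A context-free grammar $G=(N,\Sigma,P,I)$ consists of disjoint finite sets $N$ of non-terminals and $\Sigma$ of terminals, a finite set of rules $P\subseteq N\times(N\cup\Sigma)^*$, and a set of axioms $I\subseteq N$.
We write $\Rightarrow^*$ for derivability and $L(\beta)$ for the set of terminal words derivable from $\beta$.
The language of the grammar is $L(G)=\bigcup_{S\in I}L(S)$.
A language is \emph{deterministic} if some deterministic pushdown automaton (DPDA), with $\varepsilon$-moves allowed, accepts it by final state.

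Let $L\subseteq\Sigma^*$.
The \emph{Nerode congruence} has $u\sim_L u'$ if $uw\in L\Leftrightarrow u'w\in L$ for all $w$.
It is a right congruence, meaning an equivalence that is preserved by appending words.
The \emph{syntactic congruence} has $t\equiv_L t'$ if $ut\sim_L ut'$ for all $u$.

The non-terminals \emph{predicted} after $u\in\Sigma^*$ are
\[
 \Pred(u)=\{X\in N\mid S\Rightarrow^* uX\gamma\text{ for some }S\in I\text{ and }\gamma\in(N\cup\Sigma)^*\}\ .
\]

\begin{definition}\label{def:summary}
Let $L=L(G)$ and $X\in N$.
For $t,t'\in L(X)$, we write $t\approx_X t'$ if $ut\sim_L ut'$ holds for all $u$ with $X\in\Pred(u)$.
The classes of $\approx_X$ are the \emph{summaries} of $X$.
The grammar has \emph{finite summaries} if every non-terminal has finitely many summaries.
It has \emph{unique summaries} if every non-terminal has at most one.
\end{definition}

In other words, a summary is the map that a word of $X$ induces on those states of the minimal automaton at which $X$ may start.

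Let $\Leftrightarrow^*$ be the congruence on $(N\cup\Sigma)^*$ generated by the rules.
The grammar is \emph{pre-NTS} if $X\Leftrightarrow^* w$ implies $X\Rightarrow^* w$ for all $X\in N$ and $w\in\Sigma^*$.
It is \emph{Clark-congruential} if $t\equiv_{L(G)}t'$ for all $X\in N$ and $t,t'\in L(X)$.

\begin{lemma}\label{lem:classes}
Pre-NTS grammars are Clark-congruential, and Clark-congruential grammars have unique summaries.
\end{lemma}

\begin{proof}
Let $G$ be pre-NTS, let $t,t'\in L(X)$, and let $utw\in L(S)$ with $S\in I$.
Then $S\Leftrightarrow^* utw\Leftrightarrow^* uXw\Leftrightarrow^* ut'w$, so $ut'w\in L(S)$.
By symmetry, $t\equiv_{L(G)}t'$.
The second claim holds because $t\equiv_{L(G)}t'$ implies $t\approx_X t'$.
\end{proof}

\begin{example}\label{ex:cascade}
Consider the grammar with axiom $S$ and rules
\[
 S\to aS\mid bS\mid XS\mid\varepsilon\ ,\qquad X\to aab\mid ba\ .
\]
It generates $\{a,b\}^*$ and is therefore Clark-congruential.
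Suppose we replace $aab$ by the shorter word $ba$ as long as possible.
Then $a^{2n}b$ becomes $ba^n$, so the last letter causes the whole word to be rewritten.
Moreover, $a^mb^k$ ends up in $b^*a$ if and only if $m=2^k$.
Hence no pushdown automaton can keep the fully rewritten input on its stack, although the language is trivial.
\qed
\end{example}

Sections~\ref{sec:types} to~\ref{sec:automaton} prove our main result.

\begin{theorem}\label{thm:main}
If $G$ has finite summaries, then $L(G)$ is deterministic.
Moreover, there is an algorithm that, given a grammar $G$ with unique summaries, computes a DPDA for $L(G)$.
\end{theorem}

\section{From Prefixes to Types}\label{sec:types}

We single out prefixes, called bases, whose influence on a continuation is described by a finite amount of information.

\subsection{Normal Form}

A grammar is in Chomsky normal form if all rules have the shape $A\to BC$ or $A\to a$.
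Such a grammar cannot derive $\varepsilon$.
In the next lemma and afterwards, summaries are taken with respect to $\sim_L$ for the original language $L$.

\begin{lemma}\label{lem:cnf}
Given $G$ with $L=L(G)$, one can compute a grammar $G'$ in Chomsky normal form for $L\setminus\{\varepsilon\}$.
If $G$ has finite (unique) summaries, then so does $G'$.
\end{lemma}

\begin{proof}
The non-terminals of $G'$ are the symbols $\langle\beta\rangle$, where $\beta$ is a single symbol of $G$ or a non-empty suffix of a right-hand side.
The axioms are the $\langle S\rangle$ with $S\in I$.
There is a rule $\langle\beta\rangle\to a$ if $\beta\Rightarrow^* a$, and a rule $\langle\beta\rangle\to\langle\beta'\rangle\langle\beta''\rangle$ if $\beta\Rightarrow^*\beta'\beta''$.
Both conditions are decidable.

Erasing the brackets turns derivations of $G'$ into derivations of $G$, so $L(\langle\beta\rangle)\subseteq L(\beta)\setminus\{\varepsilon\}$.
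For the reverse inclusion, let $w\in L(\beta)$ with $|w|\geq2$.
View a derivation of $w$ as a tree of out-degree at most two, by splitting strings into their first symbol and the rest.
The lowest node that yields all of $w$ has two children $\beta'$ and $\beta''$ with non-empty yields, and $\beta\Rightarrow^*\beta'\beta''$.
Induction on $|w|$ gives $w\in L(\langle\beta\rangle)$.

It remains to count the summaries of $\langle\beta\rangle$, where $\beta=Y_1\ldots Y_m$.
Consider non-empty words $t=t_1\ldots t_m$ and $t'=t_1'\ldots t_m'$ with $t_i\approx_{Y_i}t_i'$ for all $i$.
For a terminal $Y_i$, this means $t_i=t_i'=Y_i$.
If $\langle\beta\rangle$ is predicted after $u$ in $G'$, then $S\Rightarrow^* u\beta\gamma$ in $G$ for some axiom $S$ and some $\gamma$.
So each non-terminal $Y_i$ is predicted after $ut_1\ldots t_{i-1}$ in $G$.
Replacing $t_i$ by $t_i'$ for $i=m,\ldots,1$ yields $ut\sim_L ut'$.
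Hence the number of summaries of $\langle\beta\rangle$ is at most the product of the numbers for the $Y_i$.
\end{proof}

Until the end of Section~\ref{sec:automaton}, we fix $L$ and a grammar $G$ in Chomsky normal form for $L\setminus\{\varepsilon\}$ that has finite summaries.
We also fix $\ell\geq1$ such that \emph{every summary contains a word of length at most $\ell$}.

\subsection{Phrases and Bases}

A \emph{predictor} is a function $\Pi:\Sigma^*\to 2^N$ with the following two closure properties.
Whenever $A\in\Pi(u)$ and $A\to BC$ is a rule,
\[
 \text{(P1)}\quad B\in\Pi(u)\ ,\qquad\qquad
 \text{(P2)}\quad C\in\Pi(ut)\text{ for all }t\in L(B)\ .
\]
The two properties correspond to moving to the left and to the right child in a derivation tree.
Thus $\Pred$ is the least predictor with $I\subseteq\Pred(\varepsilon)$.

The positions of a word $w=a_1\ldots a_n$ are $0,\ldots,n$, and we write $w[i,j]$ for $a_{i+1}\ldots a_j$.
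A \emph{$\Pi$-phrase} of $w$ is a pair $(i,j)$ with $0\leq i<j\leq n$ such that $w[i,j]\in L(X)$ for some $X\in\Pi(w[0,i])$.
It is \emph{long} if $j-i>\ell$.
It \emph{crosses} position $k$ if $i<k<j$.
For $\Pi=\Pred$, we just speak of phrases.

We will use two immediate facts.
Whether $(i,j)$ is a $\Pi$-phrase of $w$ depends only on $w[0,j]$.
And by (P1) and (P2), a $\Pi$-phrase $(i,j)$ with $j-i\geq2$ splits into two $\Pi$-phrases $(i,h)$ and $(h,j)$.

\begin{definition}\label{def:base}
A word $z$ is a \emph{base} if it has no long phrase $(i,j)$ with $j>|z|-\ell$.
A word $v$ is \emph{open for $z$} if no long phrase of $zv$ crosses $|z|$.
It is \emph{closing for $z$} if it is not open for $z$ but all its proper prefixes are.
\end{definition}

The empty word is open, and prefixes of open words are open.
So a word that is not open has a closing prefix.
Note that $\varepsilon$ is a base for which all words are open.

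To detect that a long phrase crosses the end of a base, it is enough to look back a bounded distance.

\begin{lemma}\label{lem:window}
Let $z$ be a base and let $v$ not be open for $z$.
Then $zv$ has a long phrase $(i,j)$ that crosses $|z|$ and satisfies $i\geq|z|-2\ell$.
\end{lemma}

\begin{proof}
Let $n=|z|$.
Among the long phrases of $zv$ that cross $n$, choose $(i,j)$ with $j-i$ minimal.
Assume $i<n-2\ell$, and split the phrase into $(i,h)$ and $(h,j)$.
If $h>n$, then $(i,h)$ is long and crosses $n$.
If $h\leq n-\ell$, then $(h,j)$ is long and crosses $n$.
Both cases contradict minimality.
If $n-\ell<h\leq n$, then $(i,h)$ is a long phrase of $z$ that ends after $n-\ell$.
This is impossible in a base.
\end{proof}

\subsection{Types}

A \emph{type} is a tuple $\theta=(\sigma,Q_0,\ldots,Q_{|\sigma|})$ with $\sigma\in\Sigma^*$, $|\sigma|\leq2\ell$, and $Q_i\subseteq N$.
There are finitely many types.
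To obtain the \emph{type of a word} $z$, write $z=z_0\sigma$ with $|\sigma|=\min(|z|,2\ell)$ and put $Q_i=\Pred(z_0\,\sigma[0,i])$.

We now define local versions of the above notions that refer to a type only.

\begin{definition}\label{def:local}
Let $\theta=(\sigma,Q_0,\ldots,Q_{|\sigma|})$ be a type.
\begin{enumerate}[(1)]
\item
$\Pred_\theta$ is the least predictor with $Q_i\subseteq\Pred_\theta(\sigma[0,i])$ for all $i$.
Its phrases are called \emph{$\theta$-phrases}.
\item
A word $v$ is \emph{open for $\theta$} if no long $\theta$-phrase of $\sigma v$ crosses $|\sigma|$.
It is \emph{closing for $\theta$} if it is not open for $\theta$ but all its proper prefixes are.
\item
$\simeq_\theta$ is the least right congruence on $\Sigma^*$ such that $xt\simeq_\theta xt'$ whenever $X\in\Pred_\theta(x)$ and $t\approx_X t'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:local}
Let $z=z_0\sigma$ be a base of type $\theta=(\sigma,Q_0,\ldots,Q_{|\sigma|})$.
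\begin{enumerate}[(1)]
\item If $x\simeq_\theta y$, then $z_0x\sim_L z_0y$.
\item A word is open (closing) for $z$ if and only if it is open (closing) for $\theta$.
\item If $v$ is open for $z$, then $\Pred(z_0x)=\Pred_\theta(x)$ for all prefixes $x$ of $\sigma v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $x\mapsto\Pred(z_0x)$ is a predictor with value $Q_i$ at $\sigma[0,i]$.
Hence
\begin{equation}\label{eq:incl}
 \Pred_\theta(x)\subseteq\Pred(z_0x)\quad\text{for all }x\in\Sigma^*\ ,
\end{equation}
with equality if $x$ is a prefix of $\sigma$.

\begin{enumerate}[(1)]
\item
The pairs $(x,y)$ with $z_0x\sim_L z_0y$ form a right congruence.
By \eqref{eq:incl} and Definition~\ref{def:summary}, it contains the generators of $\simeq_\theta$.

\item
By \eqref{eq:incl}, a long $\theta$-phrase of $\sigma v$ that crosses $|\sigma|$ yields, after a shift by $|z_0|$, a long phrase of $zv$ that crosses $|z|$.
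Conversely, let $v$ not be open for $z$.
Lemma~\ref{lem:window} gives a long phrase $(i,j)$ of $zv$ with $|z_0|\leq i<|z|<j$.
At position $i$ we have equality in \eqref{eq:incl}, so the phrase shifts back to a $\theta$-phrase of $\sigma v$ that crosses $|\sigma|$.
The claim for closing words follows from the one for open words.

\item
We use induction on $|x|$ and may assume $|x|>|\sigma|$.
Let $X\in\Pred(z_0x)$.
Since $z_0x\neq\varepsilon$ and $\Pred$ is the least predictor containing the axioms, $X$ is obtained by one application of (P2) followed by some applications of (P1).
So there are a factorization $z_0x=ut$ and a rule $A\to BC$ with $A\in\Pred(u)$ and $t\in L(B)$, such that (P1) leads from $C$ to $X$.

The pair $(|u|,|ut|)$ is a phrase of $zv$ that ends after $|z|$.
As $v$ is open, this phrase starts at or after $|z|$, or it has length at most $\ell$.
In both cases $|u|\geq|z_0|$.
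Hence $u=z_0x'$ for a proper prefix $x'$ of $x$.
By induction $A\in\Pred_\theta(x')$.
The same applications of (P2) and (P1) give $X\in\Pred_\theta(x)$. \qedhere
\end{enumerate}
\end{proof}

Part~(3) has two consequences for a word $v$ that is open for a base $z$ of type $\theta$.
First, the long phrases of $zv$ that end after $|z|$ are, up to the shift by $|z_0|$, the long $\theta$-phrases of $\sigma v$ that end after $|\sigma|$.
Second, the type of $zv$ is determined by $\theta$ and $v$.
It consists of the last $\min(|\sigma v|,2\ell)$ letters of $\sigma v$ and the values of $\Pred_\theta$ at the corresponding prefixes of $\sigma v$.
We denote this type by $\theta\cdot v$.

\section{Shortening}\label{sec:shortening}

As in Example~\ref{ex:cascade}, shortening a phrase may create a new phrase that starts further to the left.
An open word may thereby cease to be open.
The following proposition, the core of the paper, shows that this problem is confined to a prefix of bounded length.

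\begin{proposition}\label{prop:short}
There is a number $T\geq1$ such that the following holds for every type $\theta=(\sigma,Q_0,\ldots,Q_{|\sigma|})$.
\begin{enumerate}[(1)]
\item
If $w$ is closing for $\theta$, there is a word $f_\theta(w)$ of length at most $T$ that is closing for $\theta$ and satisfies $\sigma f_\theta(w)\simeq_\theta\sigma w$.
\item
If $w$ is open for $\theta$, there is a word $g_\theta(w)$ of length at most $|w|$ that is open for $\theta$ and satisfies $\sigma g_\theta(w)\simeq_\theta\sigma w$.
Moreover, no long $\theta$-phrase of $\sigma g_\theta(w)$ ends after position $|\sigma|+T$.
\end{enumerate}
\end{proposition}

For the proof, we fix $\theta$, write $\simeq$ for $\simeq_\theta$, and understand open and closing with respect to $\theta$.
Call a word $v$ \emph{low} if $\sigma v\simeq s$ for some word $s$ with $|s|\leq4\ell$.
The empty word is low.
Whether $v$ is low depends only on the class of $\sigma v$, and only finitely many classes arise from low words.

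\begin{lemma}\label{lem:low}
If $w$ is closing and $|y|\leq\ell$, then $wy$ is low.
In particular, closing words are low.
\end{lemma}

\begin{proof}
Some long $\theta$-phrase of $\sigma w$ crosses $|\sigma|$.
It ends at $|\sigma w|$, because the proper prefixes of $w$ are open.
So $\sigma w=xt$, where $x$ is a prefix of $\sigma$ and $t\in L(X)$ for some $X\in\Pred_\theta(x)$.
Choose $t'\approx_X t$ with $|t'|\leq\ell$.
Then $\sigma wy\simeq xt'y$, and $|xt'y|\leq2\ell+\ell+\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Consider the finitely many classes of $\simeq$ that contain a word of length at most $4\ell$.
For each of them, select one open word $v$ and one closing word $v'$ such that $\sigma v$ and $\sigma v'$ lie in the class, as far as such words exist.
Let $T\geq1$ bound the lengths of all words selected in this way, over all types.
With Lemma~\ref{lem:low}, this proves~(1).

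For~(2), let $v$ be a shortest open word with $\sigma v\simeq\sigma w$, and put $g_\theta(w)=v$.
Clearly $|v|\leq|w|$.
Write $v=v_1v_2$, where $v_1$ is the \emph{longest low prefix} of $v$.
It suffices to prove two claims.

\smallskip
\emph{Claim 1: $|v_1|\leq T$.}

Assume otherwise.
The word $v_1$ is open and low.
By the choice of $T$, there is a shorter open word $v_1'$ with $\sigma v_1'\simeq\sigma v_1$.
Then $v_1'v_2$ is shorter than $v$ and $\sigma v_1'v_2\simeq\sigma v$.
So $v_1'v_2$ is not open and has a closing prefix.
Since $v_1'$ is open, this prefix has the form $v_1'y$ for a non-empty prefix $y$ of $v_2$.
By Lemma~\ref{lem:low} it is low.
From $\sigma v_1'y\simeq\sigma v_1y$ we get that $v_1y$ is low, contradicting the choice of $v_1$.

\smallskip
\emph{Claim 2: No long $\theta$-phrase of $\sigma v$ ends after $|\sigma v_1|$.}

Assume there is one.
As $v$ is open, it starts at or after $|\sigma|$.
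So $v=xty$ with $|t|>\ell$, $|xt|>|v_1|$, and $t\in L(X)$ for some $X\in\Pred_\theta(\sigma x)$.
Choose $t'\approx_X t$ with $|t'|\leq\ell$.
Then
\begin{equation}\label{eq:swap}
 \sigma xt'y'\simeq\sigma xty'\quad\text{for every word }y'\ .
\end{equation}
The word $xt'y$ is shorter than $v$.
By \eqref{eq:swap} and the minimality of $v$, it has a closing prefix $p$.
Since $x$ is open, $p$ is longer than $x$.
We distinguish two cases.
\begin{itemize}
\item
If $p$ is a prefix of $xt'$, then $xt'$ extends $p$ by at most $\ell$ letters.
By Lemma~\ref{lem:low}, $xt'$ is low.
By \eqref{eq:swap}, so is $xt$.
\item
Otherwise, $p=xt'y'$ for a prefix $y'$ of $y$.
By Lemma~\ref{lem:low}, $p$ is low.
By \eqref{eq:swap}, so is $xty'$.
\end{itemize}
In both cases $v$ has a low prefix of length at least $|xt|>|v_1|$, a contradiction.
\end{proof}

\section{The Pushdown Automaton}\label{sec:automaton}

Fix $T$ and functions $f_\theta$, $g_\theta$ as in Proposition~\ref{prop:short}.
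Define the \emph{block length} $K=T+\ell$.
Note that $K>T$ and $K>\ell$.
The functions will be applied only to words of length at most $K+T$, so we may treat them as finite tables.

\subsection{Sliced Words}

\begin{definition}
A word $z$ is \emph{sliced} if, for every multiple $k$ of $K$ with $0\leq k\leq|z|$, the prefix $z[0,k]$ is a base and no long phrase of $z$ crosses $k$.
\end{definition}

The empty word is sliced, and prefixes of sliced words are sliced.
The automaton will maintain a sliced word that is Nerode congruent to the input read so far.
By the next lemma, this suffices to decide membership.

\begin{lemma}\label{lem:accept}
If $z\in L$ is sliced, then $|z|<K$.
\end{lemma}

\begin{proof}
Assume $|z|\geq K$.
Then $z$ is non-empty and thus derivable from an axiom.
So $(0,|z|)$ is a phrase, and it is long as $K>\ell$.
If $|z|>K$, it crosses $K$.
If $|z|=K$, it shows that $z$ is not a base.
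Either way, $z$ is not sliced.
\end{proof}

\subsection{Construction}

Write a sliced word as $b_1\ldots b_rv$ with $|b_i|=K$ and $|v|<K$, and let $\theta_i$ be the type of $b_1\ldots b_i$.
In particular, $\theta_0$ is the type of $\varepsilon$.
We \emph{represent} the word by the control state $(\theta_r,v)$ and the stack content
\[
 \bot\ (\theta_0,b_1)\ (\theta_1,b_2)\ \ldots\ (\theta_{r-1},b_r)\ ,
\]
where the top is on the right.
Note that $\theta_r=\theta_0$ holds if and only if $r=0$, because the type of a non-empty word has a non-empty first component.

The automaton $\mathcal{A}$ starts in state $(\theta_0,\varepsilon)$ with stack $\bot$.
In a state $(\theta,v)$, it reads a letter $a$, sets $w:=va$, and performs the following steps by $\varepsilon$-moves.
\begin{enumerate}[(1)]
\item
While $w$ is closing for $\theta$, pop a symbol $(\theta',b)$ and set $(\theta,w):=(\theta',\,b\,f_\theta(w))$.
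\item
Set $w':=g_\theta(w)$.
\item
If $|w'|<K$, enter state $(\theta,w')$.
Otherwise, write $w'=bv'$ with $|b|=K$, push $(\theta,b)$, and enter state $(\theta\cdot b,\,v')$.
\end{enumerate}
We always have $|w|\leq K+T$.
Hence $|w'|\leq K+T$ and $|v'|\leq T<K$.
So finitely many intermediate states suffice to carry out the steps.
These states have only $\varepsilon$-moves, whereas the states $(\theta,v)$ only read letters.
Thus $\mathcal{A}$ is a DPDA.
Its final states are the states $(\theta_0,v)$ with $v\in L$.
The intermediate states are not final.

\subsection{Correctness}

\begin{lemma}\label{lem:step}
Let $\mathcal{A}$ represent the sliced word $z$.
After reading $a$ and performing Steps~(1) to~(3), it represents a sliced word $z'$ with $z'\sim_L za$.
\end{lemma}

\begin{proof}
Let $y$ denote the concatenation of the blocks currently on the stack.
Up to Step~(3), the automaton only pops.
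So $y$ is a prefix of $z$ whose length is a multiple of $K$.
In particular, $y$ is a sliced base.
We show that the loop in Step~(1) has the invariant
\begin{center}
$\theta$ is the type of $y$,\qquad $w$ is open or closing for $y$,\qquad $yw\sim_L za$.
\end{center}
Initially $z=yv$, and $v$ is open for $y$ because $z$ is sliced.
So all proper prefixes of $w=va$ are open, and the invariant holds.

Assume the invariant holds and $w$ is closing for $\theta$.
By Lemma~\ref{lem:local}(2), $w$ is closing for $y$.
Hence $y\neq\varepsilon$, and there is a symbol $(\theta',b)$ to pop.
We have $y=y'b$, where $y'$ has type $\theta'$.
By Lemma~\ref{lem:local}(1) and~(2), the word $f_\theta(w)$ is closing for $y$ and $y'\,b\,f_\theta(w)\sim_L yw$.
It remains to check that the proper prefixes of $b\,f_\theta(w)$ are open for $y'$.
Each of them is a prefix of $bx$ for a proper prefix $x$ of $f_\theta(w)$.
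Consider a long phrase of $y'bx=yx$ that crosses $|y'|$.
It cannot end at or before $|y|$, since $y$ is sliced.
It cannot end after $|y|$, since it would then cross $|y|$ although $x$ is open for $y$.
So there is no such phrase, and the invariant is preserved.

Each iteration pops a symbol, so the loop terminates.
At that point, $w$ is open for $y$.
Put $z'=yw'$ with $w'=g_\theta(w)$.
By Proposition~\ref{prop:short}(2) and Lemma~\ref{lem:local}, we have $z'\sim_L za$, the word $w'$ is open for $y$, and
\begin{equation}\label{eq:end}
 \text{no long phrase of $z'$ ends after position }|y|+T\ .
\end{equation}

We check that $z'$ is sliced.
Let $k\leq|y|$ be a multiple of $K$.
The prefix of length $k$ is a base because $y$ is sliced.
A long phrase of $z'$ crossing $k$ would lie within $y$ or cross $|y|$, and both are excluded.
As $|w'|<2K$, the only other multiple to consider is $k=|y|+K$, in case $|w'|\geq K$.
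Here $k-\ell=|y|+T$.
By \eqref{eq:end}, the prefix of length $k$ is a base and no long phrase crosses $k$.

Finally, if Step~(3) pushes a block $b$, then $b$ is open for $y$, so $\theta\cdot b$ is the type of $yb$.
In both cases of Step~(3), the resulting configuration represents $z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cnf}, we may work in the setting fixed in Section~\ref{sec:types}.
By Lemma~\ref{lem:step} and induction, $\mathcal{A}$ represents a sliced word $z\sim_L u$ after it has processed the input $u$.
Now $u\in L$ if and only if $z\in L$.
By Lemma~\ref{lem:accept}, this holds if and only if $z\in L$ and $|z|<K$.
The latter says that $\mathcal{A}$ is in a final state.
Hence $\mathcal{A}$ accepts $L$.

For the second statement, let the given grammar have unique summaries.
So does its normal form, and $\approx_X$ relates all words of $L(X)$.
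We can therefore compute $\ell$ from the shortest words of the non-terminals.
The set $\Pred_\theta(x)$ is computable, because (P1) and (P2) derive it from the values at the finitely many prefixes of $x$.
Thus we can compute the $\theta$-phrases of a word and the types $\theta\cdot v$, and we can decide whether a word is open or closing.
The generators of $\simeq_\theta$ form a decidable set, so $\simeq_\theta$ is recursively enumerable.

Consider a number $T\geq1$ together with finite tables $f_\theta$ and $g_\theta$, for all types $\theta$ and all closing respectively open words of length at most $2T+\ell$.
By the above, it is semi-decidable whether the entries have the properties listed in Proposition~\ref{prop:short}.
We dovetail this test over all candidates.
By the proposition, some candidate passes.
The construction of $\mathcal{A}$ and the proof of Lemma~\ref{lem:step} use only these properties, so the first candidate that passes yields a DPDA for $L$.
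Its final states are determined by finitely many membership tests in the given grammar.
\end{proof}

\section{Characterization and Applications}

\subsection{Deterministic Languages}

Let $\$$ be a letter outside $\Sigma$.
We use the following standard facts~\cite{GG66,Harrison78}.
A language $L$ is deterministic if and only if $L\$$ is, and in this case some DPDA accepts $L\$$ by empty stack.
Deterministic languages are effectively closed under complement.

\begin{theorem}\label{thm:char}
For $L\subseteq\Sigma^*$, the following are equivalent.
\begin{enumerate}[(1)]
\item $L$ is deterministic.
\item $L\$$ has a grammar with unique summaries.
\item $L\$$ has a grammar with finite summaries.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies~(3), and (3) implies~(1) by Theorem~\ref{thm:main}.

Assume~(1), and take a DPDA that accepts $L\$$ by empty stack from the configuration $(q_0,Z_0)$.
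We write its stacks with the top on the left.
Apply the usual translation into a grammar.
The non-terminal $[pZq]$ derives the words that lead from $(p,Z)$ to $(q,\varepsilon)$, and the axioms are the symbols $[q_0Z_0q]$.
Leftmost derivations simulate runs.
So if $[pZq]\in\Pred(u)$, there is a run on $u$ from $(q_0,Z_0)$ to some configuration $(p,Z\delta)$.
For every $t\in L([pZq])$, it extends to a run on $ut$ that ends in $(q,\delta)$.
By determinism, $utw$ is accepted if and only if $w$ is accepted from $(q,\delta)$.
This condition does not depend on $t$, so $[pZq]$ has at most one summary.
\end{proof}

Definition~\ref{def:summary} asks for one finite partition of $L(X)$ that works after all prefixes $u$.
It is not enough to have a finite partition for each $u$ separately.

\begin{example}
The language $L=\{a^nb^mc^kd\mid k\geq\min(n,m)\}$ is not deterministic.
Indeed, its complement meets $a^*b^*c^*d$ in $\{a^nb^mc^kd\mid k<n,\ k<m\}$, which violates the pumping lemma at $a^{p+1}b^{p+1}c^pd$.
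The language is generated from the axiom $S$ by
\begin{align*}
 S&\to YZ\mid A\ , & Y&\to aYc\mid U\ , & U&\to bU\mid\varepsilon\ ,\\
 A&\to aA\mid VZ\ , & V&\to bVc\mid\varepsilon\ , & Z&\to cZ\mid d\ .
\end{align*}
Fix $u$ and $X\in\Pred(u)$.
We claim that the words $ut$ with $t\in L(X)$ lie in finitely many classes of $\sim_L$.
For $X\in\{S,A,Z\}$ they end in $d$, which leaves at most two classes.
For $X\in\{Y,U\}$, we have $u=a^i$ and $ut=a^{i+j}b^mc^j$.
For $X=V$, we have $u=a^nb^i$ and $ut=a^nb^{i+j}c^j$.
If $j\geq1$, the accepted continuations are in both cases $\{c^kd\mid k\geq h\}$ for some $0\leq h\leq i$.
If $j=0$, we get $u$ itself or a word $a^ib^m$, and the latter are all congruent for $m>i$.
\qed
\end{example}

\subsection{Congruential Grammars}

We can now fill the two open entries of the table in the introduction.

\begin{corollary}\label{cor:cc}
Let $G$ be pre-NTS or Clark-congruential.
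Then $L(G)$ and its reversal are deterministic, and DPDAs for both can be computed from $G$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:classes}, $G$ is Clark-congruential.
Reversing all right-hand sides gives a Clark-congruential grammar for the reversed language.
Both grammars have unique summaries, so Theorem~\ref{thm:main} applies.
\end{proof}

In particular, these languages are unambiguous and have context-free complements.
Since the translation is effective, decision procedures for DPDAs carry over.
Equivalence of two DPDAs is decidable~\cite{Sen01}, and so is regularity of the language of a DPDA~\cite{Stearns67}.

\begin{corollary}
Given a grammar $G$ that is known to have unique summaries, it is decidable whether $L(G)$ is regular.
It is also decidable whether $L(G)$ equals the language of a given DPDA, or that of a second such grammar.
\end{corollary}

\subsection{Substitutable Languages}

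A language $L$ is \emph{$(j,k)$-substitutable}~\cite{CE07,Yosh08} if it has the following property.
Let $t$ and $t'$ be non-empty words of length at least $j+k$ that agree on their first $j$ and on their last $k$ letters.
If $utw\in L$ and $ut'w\in L$ for some $u$ and $w$, then $t\equiv_L t'$.

\begin{corollary}\label{cor:subst}
Every $(j,k)$-substitutable context-free language is deterministic.
\end{corollary}

\begin{proof}
Take a grammar without useless non-terminals.
For each non-terminal $X$, there are $u$ and $w$ with $u\,L(X)\,w\subseteq L$.
So, apart from finitely many short words, the syntactic class of $t\in L(X)$ is determined by the first $j$ and the last $k$ letters of $t$.
The grammar thus has finite summaries, and Theorem~\ref{thm:main} applies.
\end{proof}

The word problem of a finitely generated group is $(0,0)$-substitutable, since $utw=1=ut'w$ implies $t=t'$ in the group.
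So Corollary~\ref{cor:subst} recovers the determinism of context-free word problems without any structure theory of groups.

\section{Related Work}

Boasson and S\'enizergues~\cite{BS85} prove that NTS languages are deterministic.
In an NTS grammar, one may replace a right-hand side by its non-terminal and continue with the resulting sentential form.
The inserted word is a single symbol, so no new phrase can end strictly inside it.
The same property underlies Book's theorem~\cite{Book82} that the congruence classes of a finite confluent monadic rewriting system are deterministic.
In pre-NTS and Clark-congruential grammars, only terminal words can be exchanged, and this is what causes the cascades of Example~\ref{ex:cascade}.

Autebert and Boasson~\cite{AB92} and Kanazawa and Kapp\'e~\cite{KK18} decide equivalence by means of rewriting systems that replace words of a non-terminal by a least one.
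Our replacement steps are of this kind.
What we add is to leave the rewriting incomplete in a controlled way, by minimizing over open words only.
We also use the generated congruence in both directions, and require it to be sound only where the non-terminal is predicted.
The sets $\Pred(u)$ are those computed in the prediction step of Earley's algorithm~\cite{Earley70}.

Deterministic languages have well-known descriptions by LR($k$) grammars~\cite{Knuth65} and, up to an end marker, by strict deterministic grammars~\cite{HH73}.
These conditions make the parse unique and computable from left to right.
Finite summaries do not constrain ambiguity.
For instance, every grammar for a regular language has them.
S\'enizergues~\cite{Sen90} gives another characterization in terms of right congruences.
A Myhill--Nerode theorem for the subclass of visibly pushdown languages is due to Alur, Kumar, Madhusudan, and Viswanathan~\cite{AKMV05}.
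There, the nesting structure can be read off the input, and a congruence has to have finite index on the well-matched words.
In Theorem~\ref{thm:char}, an arbitrary grammar proposes the nesting, and its proposals may cross each other.

Muller and Schupp~\cite{MS83} observe that the words of a non-terminal in a grammar for a word problem represent a single group element, and derive a triangulation property of the Cayley graph.
In~\cite{MS85}, they characterize the transition graphs of pushdown automata by a finiteness condition on ends.
The splitting argument in Lemma~\ref{lem:window} is a one-sided form of their triangulation argument.
In our setting, the minimal automaton is directed and there is no cancellation, so a single letter can shorten the least representative of a state by an unbounded amount.
Proposition~\ref{prop:short} lets us work without least representatives.

\end{document}
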